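\documentclass[letterpaper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}

\newcommand{\cc}{\mathbb{C}}
\newcommand{\pa}{\mathrm{pa}}
\newcommand{\rank}{\operatorname{rank}}

\begin{document}

\title[Prime conditional independence ideals]{Directed Gaussian graphical models with prime conditional independence ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{d-separation, t-separation, vanishing ideal, determinantal ideal, coNP-hardness}

\begin{abstract}
A directed acyclic graph (DAG) defines a Gaussian model in two ways, by a parametrization and by conditional independence statements. It has been an open problem since 2008 to determine the DAGs for which the two descriptions give the same ideal. We prove that recognizing these DAGs is coNP-hard, even among DAGs whose vanishing ideal becomes toric when a bounded number of vertices are deleted. Unless NP $=$ coNP, they therefore have no efficiently verifiable characterization. The same holds for the DAGs whose vanishing ideal is generated by minors. We also prove that every DAG is an induced subgraph of one for which the two ideals agree, and we prove Sullivant's conjecture that the proportion of DAGs for which they agree tends to zero. The hardness result rests on an exact criterion for equality under an operation that we call a \textit{two-layer extension}.
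\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The Gaussian model of a directed acyclic graph (DAG) $G$ is the set of covariance matrices of a system of linear regressions along the edges of $G$. It is also the set of positive definite matrices satisfying the conditional independence statements that d-separation reads off from $G$ \cite[Thm 3.27]{Lauritzen}. The first description gives a prime ideal $I_G$, the \textit{vanishing ideal}, which contains every polynomial constraint on the model. The second gives the \textit{conditional independence ideal} $CI_G\subseteq I_G$, which is generated by certain minors of the covariance matrix. Vanishing minors are the constraints tested in constraint-based structure learning \cite{Causation}, so one would like to know when they generate all the others.

Comparing $CI_G$ with $I_G$ is the main problem of Sullivant's paper \cite{Sullivant}. He proved that the two ideals are equal for trees. By computation he found that they are equal for all DAGs on at most four vertices, for $293$ of the $302$ DAGs on five vertices, and for $4993$ of the $5984$ DAGs on six vertices. He conjectured that this proportion tends to zero \cite[Conj 3.5]{Sullivant}. It is now known that $I_G$ is always a saturation of $CI_G$ \cite{BKMS,RP}, so the ideals are equal exactly when $CI_G$ is prime. Trek separation \cite{STD} describes all the minors that lie in $I_G$, and minors generate the vanishing ideals of generalized Markov chains \cite{FRS}. Misra and Sullivant \cite{MS} single out the determination of the DAGs with $CI_G=I_G$ as an important open problem. They construct such DAGs with toric ideals by gluing smaller ones, and they conjecture that three operations produce all DAGs with toric vanishing ideal from complete DAGs.

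In this paper we show that the general problem has no answer of that kind, unless NP $=$ coNP. Our main result, Theorem \ref{thm:hard}, implies that deciding whether $CI_G=I_G$ is coNP-hard. This remains true if we only ask whether the two ideals have the same zero set, or the same dimension. It remains true if $CI_G$ is enlarged to contain every minor in $I_G$. It also remains true for DAGs that have a toric vanishing ideal once a bounded number of vertices are removed.

Two further results need no assumption from complexity theory. Theorem \ref{thm:induced} shows that every DAG is an induced subgraph of a DAG with $CI_G=I_G$, so there is not a single forbidden induced subgraph. Theorem \ref{thm:rare} proves Sullivant's conjecture in a strong form: for all but a fraction $2^{-\varepsilon n^2}$ of the DAGs on $n$ vertices, the minors in $I_G$ define a variety of larger dimension than the model.

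Testing primality is known to be coNP-hard for ideals given by arbitrary generators (see \cite{GOS}). The difficulty here is that the ideal is dictated by a graph, and that a reduction has to prove primality for a rich family of graphs. Our tool is the \textit{two-layer extension} of a DAG $H$. It adds the minors of a single matrix to the conditional independence ideal, and we decide exactly when the result is prime in terms of the loci where some columns of the covariance matrix of $H$ become dependent. For a suitable toric $H$, these loci detect the independence number of a given graph. We prove primality by combining a dimension count with the theorem of Hochster and Eagon \cite{HE}. This is a familiar strategy in commutative algebra; compare \cite{CW,Huneke}. That spurious components can come from vanishing rows of the covariance matrix is already visible in Sullivant's analysis of the Verma graph \cite{Sullivant}.

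Section \ref{sec:prelim} fixes notation and states the known results that we use. Section \ref{sec:extension} introduces two-layer extensions, proves the criterion for them, and deduces the result on induced subgraphs. In Section \ref{sec:hard} we apply the criterion to stars glued at their sinks and prove the main theorem. Section \ref{sec:random} proves Sullivant's conjecture, and Section \ref{sec:conj} collects the questions that remain.

\section{Preliminaries}\label{sec:prelim}

In this section we define the three ideals that we compare and record the facts about them that are needed later.

Let $G$ be a DAG, and write $\pa(L)$ for the set of all parents of vertices in $L$. Let $\Sigma=(\sigma_{ij})$ be a symmetric matrix of indeterminates indexed by $V(G)$, and let $\Sigma_{A,B}$ be its submatrix with rows $A$ and columns $B$. A \textit{trek} from $i$ to $j$ is a pair of directed paths, possibly of length zero, that start at a common vertex and end at $i$ and $j$ respectively. The common vertex is the \textit{top}, and the trek is \textit{simple} if the two paths share no other vertex. The \textit{simple trek rule} is the homomorphism
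\[
\phi_G:\cc[\Sigma]\to\cc[a_i,\lambda_{kl}],\qquad
\sigma_{ij}\mapsto\sum_{\tau} a_{\mathrm{top}(\tau)}\prod_{k\to l\in\tau}\lambda_{kl},
\]
where $\tau$ runs over the simple treks from $i$ to $j$. The vanishing ideal is $I_G=\ker\phi_G$, and we write $V_G$ for its complex variety. This variety is irreducible, contains the identity matrix, and has dimension $|V(G)|+|E(G)|$ \cite[Section 2]{Sullivant}. The dimension of an ideal means the dimension of its variety, and we call an ideal Cohen--Macaulay if its quotient ring is.

\begin{defn}
Let $A,B,C$ be disjoint sets of vertices with $A$ and $B$ nonempty. A path is \textit{blocked} by $C$ if one of its interior vertices is a non-collider in $C$, or is a collider that is not in $C$ and has no descendant in $C$. The set $C$ \textit{d-separates} $A$ and $B$ if it blocks all paths between them. The ideal $CI_G$ is generated by the $(|C|+1)$-minors of $\Sigma_{A\cup C,B\cup C}$ for all such triples. The ideal $D_G$ is generated by all minors of $\Sigma$ that belong to $I_G$.
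\end{defn}

We have $CI_G\subseteq D_G\subseteq I_G$. By \cite[Thm C.1]{BKMS}, which completes an argument of \cite{RP}, $I_G$ is the saturation of a subideal of $CI_G$ at a product of principal minors. Hence $I_G$ is a minimal prime of $CI_G$.

A pair of vertex sets $(C_A,C_B)$ \textit{t-separates} $A$ from $B$ if, for every trek from $A$ to $B$, the path ending in $A$ meets $C_A$ or the path ending in $B$ meets $C_B$. None of these four sets need be disjoint.

\begin{thm}[{\cite[Thm 2.8]{STD}}]\label{thm:tsep}
Let $|A|=|B|$. Then $\det\Sigma_{A,B}\in I_G$ if and only if some pair $(C_A,C_B)$ with $|C_A|+|C_B|<|A|$ t-separates $A$ from $B$.
\end{thm}

The following form of the theorem is convenient. For a set of vertices $L$, put $\partial_AL=(A\cup\pa(L))\setminus L$.

\begin{cor}\label{cor:boundary}
Let $|A|=|B|$. Then $\det\Sigma_{A,B}\in I_G$ if and only if there are disjoint sets $L,R$ with $|\partial_AL|+|\partial_BR|<|A|$.
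\end{cor}

\begin{proof}
A directed path that ends in $A$ and avoids $\partial_AL$ lies in $L$. So if $L$ and $R$ are disjoint, then $(\partial_AL,\partial_BR)$ t-separates $A$ from $B$. Conversely, let $(C_A,C_B)$ be a t-separating pair. Let $L$ consist of the initial vertices of the directed paths that end in $A$ and avoid $C_A$, and define $R$ in the same way from $B$ and $C_B$. Then $L\cap R=\emptyset$, $\partial_AL\subseteq C_A$ and $\partial_BR\subseteq C_B$.
\end{proof}

We need two classes of DAGs whose ideals are known, and one theorem from commutative algebra.

\begin{prop}[{\cite[Prop 3.8]{Sullivant}, \cite[Section 4]{MS}}]\label{prop:sink}
If $G$ is obtained from $H$ by adding a vertex with an edge from every vertex of $H$, then $I_G=I_H\cdot\cc[\Sigma]$.
\end{prop}

\begin{thm}[{\cite[Section 5]{Sullivant}}]\label{thm:tree}
If the underlying undirected graph of a DAG $T$ is a tree, then $CI_T=I_T$, and this ideal is Cohen--Macaulay.
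\end{thm}

\begin{thm}[{\cite{HE}, see \cite[Thm 18.18]{Eisenbud}}]\label{thm:HE}
Let $S$ be a Cohen--Macaulay ring, and let $J$ be the ideal of $(q+1)$-minors of a $(q+k)\times(q+r)$ matrix over $S$. If $J$ is a proper ideal of height $kr$, then $S/J$ is Cohen--Macaulay.
\end{thm}

\section{Two-layer extensions of DAGs}\label{sec:extension}

By Proposition \ref{prop:sink}, a new vertex that receives all possible edges creates no new constraints. We now let the last few new vertices miss a common set of parents. The aim of this section is to determine when the equality $CI_G=I_G$ survives this operation.

\begin{defn}\label{defn:extension}
Let $H$ be a DAG with vertex set $U$, let $P$ be a proper subset of $U$, and let $m,r\geq1$. The \textit{two-layer extension} $H(P,m,r)$ is obtained from $H$ by adding vertices $Z=\{z_1,\ldots,z_m\}$ and $Y=\{y_1,\ldots,y_r\}$ with
\[
\pa(z_j)=U\cup\{z_1,\ldots,z_{j-1}\},\qquad
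\pa(y_j)=P\cup Z\cup\{y_1,\ldots,y_{j-1}\}.
\]
\end{defn}

Throughout this section $G=H(P,m,r)$, and we put
\[
N=U\setminus P,\qquad Q=P\cup Z,\qquad k=|N|,\qquad p=|P|,\qquad q=|Q|=p+m.
\]
Let $J$ be the ideal of $(q+1)$-minors of the $(q+k)\times(q+r)$ matrix $\Sigma_{U\cup Z,\,Q\cup Y}$. Laplace expansion along the rows in $Y$ and the columns in $N$ shows that
\begin{equation}\label{eq:laplace}
\det\Sigma_{A,B}\in J\quad\text{whenever}\quad |A|=|B|>q+|A\cap Y|+|B\cap N|.
\end{equation}
We use the same symbol for an ideal in the variables of $H$ and for its extension to $\cc[\Sigma]$.

The purpose of the layer $Z$ is to prevent any unintended separations. The next two lemmas make this precise.

\begin{lemma}\label{lem:CI}
We have $CI_G=CI_H+J$.
\end{lemma}

\begin{proof}
A path between two vertices of $U$ that leaves $U$ has a collider in $Z\cup Y$, and this collider has no descendant in $U$. So the d-separations of $H$ hold in $G$. On a path from $N$ to $Y$, the vertex preceding the first vertex of $Y$ is a non-collider in $Q$. So $Q$ d-separates $N$ and $Y$. This proves that $CI_H+J\subseteq CI_G$.

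Conversely, suppose that $C$ d-separates $A$ and $B$ in $G$. Each vertex of $Z$ is adjacent to all other vertices, so $A\cup B$ misses $Z$.

\textbf{Case I:} There are vertices $a\in A\cap U$ and $b\in B\cap U$. The path $a\to z_1\leftarrow b$ is blocked, so $C\subseteq U$. The paths $a\to z_1\to y$ and $b\to z_1\to y$ with $y\in Y$ are then not blocked, so $A\cup B\subseteq U$. Hence $C$ d-separates $A$ and $B$ in $H$, and the corresponding minors lie in $CI_H$.

\textbf{Case II:} One of the two sets misses $U$, say $B\subseteq Y$. No vertex of $A$ is adjacent to a vertex of $B$, so $A\subseteq N$. Choose $a\in A$ and $y\in B$. The paths $a\to z\to y$ force $Z\subseteq C$. The paths $a\to z_1\leftarrow v\to y$ with $v\in P$ then force $P\subseteq C$. Thus $|C|=q+|C\cap Y|+|C\cap N|$, and the $(|C|+1)$-minors of $\Sigma_{A\cup C,B\cup C}$ lie in $J$ by \eqref{eq:laplace}.
\end{proof}

\begin{lemma}\label{lem:minors}
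If $CI_H=I_H$ and $m\geq k$, then $D_G=CI_G$.
\end{lemma}

\begin{proof}
Let $\det\Sigma_{A,B}\in I_G$, and take $L$ and $R$ as in Corollary \ref{cor:boundary}. Write $\partial L=\partial_AL$ and $\partial R=\partial_BR$. By Lemma \ref{lem:CI}, we must show that the minor lies in $I_H+J$.

Let $G^+$ be the DAG obtained from $G$ by adding all edges from $N$ to $Y$. Proposition \ref{prop:sink} gives $I_{G^+}=I_H$. If $L\cup R$ misses $Y$, then $\partial L$ and $\partial R$ are the same in $G$ and in $G^+$, and so the minor lies in $I_H$.

Otherwise, by symmetry, we may assume that the last vertex of $Y$ in $L\cup R$ belongs to $R$. All of $Q$ and all earlier vertices of $Y$ are parents of this vertex. Therefore
\[
L\setminus N\subseteq\partial R\qquad\text{and}\qquad Z\subseteq\pa(R).
\]
Since $A\subseteq L\cup\partial L$ and $|A|>|\partial L|+|\partial R|$, we also have $|L|>|\partial R|$.

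If $R$ met $Z$, then $U\subseteq\pa(R)$ and hence $L\subseteq\partial R$, which is impossible. So $Z\subseteq\partial R$. If $L$ missed $Z$, then $|\partial R|\geq|L\setminus N|+m\geq|L|$, which is again impossible. So $L$ meets $Z$, and consequently $U\setminus L\subseteq\partial L$.

We claim that $\partial L\cup\partial R$ contains the four disjoint sets $Z$, $P$, $A\cap Y$ and $B\cap N$. We have seen this for $Z$. A vertex of $P$ or of $A\cap Y$ lies in $\partial R$ if it is in $L$, and lies in $\partial L$ if it is not. A vertex of $B\cap N$ lies in $U\setminus L\subseteq\partial L$ if it is in $R$, and lies in $\partial R$ if it is not. Hence $|A|>q+|A\cap Y|+|B\cap N|$, and the minor lies in $J$ by \eqref{eq:laplace}.
\end{proof}

Whether $CI_H+J$ is prime depends on how often the columns indexed by $P$ are dependent on $V_H$. The following numbers measure this.

\begin{defn}\label{defn:gamma}
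For $d\geq0$, let $\kappa_d$ be the codimension in $V_H$ of the locally closed set
\[
K_d=\{\Psi\in V_H:\dim\ker\Psi_{U,P}=d\},
\]
with $\kappa_d=\infty$ if $K_d$ is empty. The \textit{margin} of the extension $H(P,m,r)$ is
\[
\gamma=\min\big\{\kappa_d+c\,(m-d+c)-k\min(c,r)\ :\ 1\leq c\leq d\leq m+c\big\}.
\]
\end{defn}

\begin{thm}\label{thm:criterion}
Suppose that $CI_H=I_H$ and that this ideal is Cohen--Macaulay. Let $G=H(P,m,r)$ have margin $\gamma$.
\begin{enumerate}[i)]
\item If $\gamma>0$, then $CI_G=I_G$, and this ideal is Cohen--Macaulay.
\item If $\gamma\leq0$, then $V(CI_G)\neq V_G$ and $\dim CI_G\geq\dim I_G-\gamma$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $X=V(CI_G)=V(I_H+J)$. Let $\mathcal B$ be the irreducible variety of symmetric matrices
\[
\Sigma'=\begin{pmatrix}\Psi&\Theta\\ \Theta^T&\Phi\end{pmatrix},\qquad\Psi\in V_H,
\]
indexed by $U\cup Z$, where $\Theta$ and the symmetric matrix $\Phi$ are arbitrary. We study the projection $X\to\mathcal B$. Put $M=\Sigma'_{U\cup Z,\,Q}$, and call a point of $\mathcal B$, or a point of $X$ above it, \textit{degenerate} if $\ker M\neq0$.

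Suppose that $\dim\ker M=j$. A point of the fiber over $\Sigma'$ consists of an arbitrary symmetric block $\Sigma_{Y,Y}$ and $r$ columns that span a space of dimension at most $j$ modulo the image of $M$. That image has dimension $q-j$ and codimension $k+j$. The $(k+j)\times r$ matrices of rank at most $j$ form a variety of dimension $(k+r)j$ if $j\leq r$, and of dimension $(k+j)r$ if $j\geq r$. So the fiber has dimension
\begin{equation}\label{eq:fiber}
\binom{r+1}{2}+rq+k\min(j,r).
\end{equation}
Counting vertices and edges gives $\dim V_G=\dim\mathcal B+\binom{r+1}{2}+rq$. The nondegenerate points of $X$ form a vector bundle over a nonempty open subset of $\mathcal B$, so they form an irreducible set of dimension $\dim V_G$. This set contains the identity matrix, and therefore its closure is $V_G$. In particular, the degenerate points of $V_G$ form a set of dimension less than $\dim V_G$.

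\textbf{ii)} Let $(c,d)$ attain the minimum $\gamma$. For $\Psi\in K_d$, the restriction of $\Theta^T$ to $\ker\Psi_{U,P}\subseteq\cc^P$ is an arbitrary $m\times d$ matrix. It has rank at most $d-c$ in codimension $c(m-d+c)$, and then $\dim\ker M\geq c$. Thus $\dim\ker M\geq c$ on a subset of $\mathcal B$ of codimension $\kappa_d+c(m-d+c)$. By \eqref{eq:fiber}, the degenerate points of $X$ form a set of dimension at least $\dim V_G-\gamma\geq\dim V_G$. Both assertions follow.

\textbf{i)} We first bound the degenerate locus. For a degenerate point of $\mathcal B$, put $W=\ker M\subseteq\cc^Q$ and
\[
d=\dim\ker\Psi_{U,P},\qquad c=\dim(W\cap\cc^P),\qquad b=\dim W-c.
\]
The space $W\cap\cc^P$ is the kernel of $\Theta^T$ on $\ker\Psi_{U,P}$, so $c\leq d\leq m+c$. Fix $(d,c,b)$ and $\Psi\in K_d$. The space $W$ is determined by its intersection with $\cc^P$, its projection to $\cc^Z$, and a linear map from that projection to $\cc^P/(W\cap\cc^P)$. So it varies in a family of dimension at most
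\begin{equation}\label{eq:family}
c(d-c)+b(m-b)+b(p-c).
\end{equation}

Now fix $W$ as well. Extend a basis of $W\cap\cc^P$ to a basis of $\cc^U$. Extend this to a basis of $\cc^{U\cup Z}$ by adding $b$ vectors of $W$ and $m-b$ further vectors. The values of the bilinear form $\Sigma'$ on the unordered pairs of basis vectors that are not both in $\cc^U$ are affine coordinates on the space of all $(\Theta,\Phi)$. The condition $MW=0$ forces such a coordinate to vanish if one of its two vectors is in $W$. The number of these coordinates is
\begin{equation}\label{eq:conditions}
c(m-b)+b(p+k+m)-\binom b2.
\end{equation}
Subtracting \eqref{eq:family} from \eqref{eq:conditions}, we find that the points of $\mathcal B$ with the given $(d,c,b)$ have codimension at least
\[
\kappa_d+c(m-d+c)+kb+\binom{b+1}{2}.
\]
If $c\geq1$, this number exceeds $k\min(c,r)+kb$ because $\gamma>0$. If $c=0$, then $b\geq1$ and it exceeds $kb$. In both cases it exceeds $k\min(c+b,r)$. By \eqref{eq:fiber}, the degenerate points of $X$ form a set of dimension less than $\dim V_G$. So $\dim X=\dim V_G$, and $V_G$ is the only component of $X$ of that dimension.

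The ring $S=\cc[\Sigma]/I_H$ is a polynomial ring over the coordinate ring of $V_H$. It is therefore a Cohen--Macaulay domain, and its dimension is $\dim V_G+kr$. Hence $JS$ has height $kr$, and $S/JS=\cc[\Sigma]/CI_G$ is Cohen--Macaulay by Theorem \ref{thm:HE}. All associated primes of a Cohen--Macaulay homogeneous ideal have the same dimension, so $I_G$ is the only associated prime of $CI_G$.

It follows that $\Delta=\det\Sigma_{Q,Q}$, which is not in $I_G$, is a nonzerodivisor on $S/JS$. Once $\Delta$ is inverted, $J$ is generated by the entries of
\[
\Sigma_{N,Y}-\Sigma_{N,Q}\Sigma_{Q,Q}^{-1}\Sigma_{Q,Y}.
\]
These equations eliminate the variables in $\Sigma_{N,Y}$. So $(S/JS)[\Delta^{-1}]$ is a localization of a polynomial ring over the coordinate ring of $V_H$, and is a domain. Thus $CI_G$ is prime and equals $I_G$.
\end{proof}

\begin{ex}
Let $H$ have $k+1$ vertices and no edges, and let $P=\{1\}$. Then $V_H$ is the space of diagonal matrices, $\kappa_1=1$ and $\gamma=1+m-k$. So $CI_G=I_G$ if and only if $m\geq k$. For $k=2$ and $m=r=1$, the DAG $G$ has the edges
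\[
1\to4,\quad 2\to4,\quad 3\to4,\quad 1\to5,\quad 4\to5.
\]
This is the graph $A_{139}$, one of the nine DAGs on five vertices with $CI_G\neq I_G$ listed in \cite[Section 3]{Sullivant}. All generators of $CI_G$ vanish on the linear space
\[
\sigma_{11}=\sigma_{12}=\sigma_{13}=\sigma_{14}=\sigma_{23}=0,
\]
but the tetrad $\sigma_{24}\sigma_{35}-\sigma_{25}\sigma_{34}\in I_G$ does not. Enlarging $Z$ by one vertex restores the equality of the two ideals.
\end{ex}

As the example suggests, a large enough first layer always makes the margin positive. Iterating this observation gives our first application.

\begin{thm}\label{thm:induced}
Every DAG is an induced subgraph of a DAG $G$ such that $CI_G=I_G$ and this ideal is Cohen--Macaulay.
\end{thm}

\begin{proof}
Let $F$ be a DAG whose vertices $1,\ldots,n$ are in topological order. Let $H_0$ consist of a single extra vertex. For $j=1,\ldots,n$, put
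\[
H_j=H_{j-1}\big(\pa_F(j),\,|V(H_{j-1})|,\,1\big),
\]
and give the label $j$ to the new vertex $y_1$. Then $H_n$ induces $F$ on $\{1,\ldots,n\}$. At each step $m=p+k$, and $K_d$ is empty for $d>p$. For $1\leq c\leq d\leq p$ we have $c(m-d+c)>k$, so the margin is positive. Since $I_{H_0}=0$, the result follows from Theorem \ref{thm:criterion} by induction.
\end{proof}

\section{Gluing stars and the independence number}\label{sec:hard}

In this section we prove the main theorem. We first construct DAGs $H$ with toric ideals to which Theorem \ref{thm:criterion} applies, using the operation of gluing at sinks from \cite[Section 4]{MS}. We then show that the numbers $\kappa_d$ jump at a value of $d$ determined by the independence number of a graph.

\begin{defn}
Let $\mathcal E$ be an indexed family of subsets of a finite set $V$, any two of which have at most one element in common, and let $\ell\geq0$. For $e\in\mathcal E$, let $T_e$ be the star with a new center $w_e$, new sources $x_{e,1},\ldots,x_{e,\ell}$, and edges
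\[
x_{e,i}\to w_e\quad(1\leq i\leq\ell),\qquad w_e\to u\quad(u\in e).
\]
We denote by $H_{\mathcal E,\ell}$ the union of the set of vertices $V$ and all the stars $T_e$.
\end{defn}

\begin{lemma}\label{lem:stars}
Let $H=H_{\mathcal E,\ell}$. Then $CI_H=I_H$, and this ideal is toric and Cohen--Macaulay. Moreover $V_H\cong\cc^V\times\prod_eX_e$. Here the coordinates on $\cc^V$ are the $\sigma_{uu}$ with $u\in V$, and $X_e$ is the projection of $V_{T_e}$ that forgets these coordinates.
\end{lemma}

\begin{proof}
The vertices of $V$ are sinks, so every simple trek between distinct vertices lies in one star. Two distinct vertices lie in at most one common star. Hence $\phi_H(\sigma_{ij})=\phi_{T_e}(\sigma_{ij})$ for $i,j\in T_e$, and $\phi_H(\sigma_{ij})=0$ if $i\neq j$ and no star contains both. Every nonzero image is a monomial, so $I_H$ is toric.

For $u\in V$, the parameter $a_u$ occurs only in $\phi_H(\sigma_{uu})=a_u$. Apart from these parameters, different stars use disjoint sets of parameters. This gives the product decomposition. It also shows that $I_H$ is generated by the ideals $I_{T_e}$ and the variables $\sigma_{ij}$ for which there is no trek. We have $V_{T_e}=X_e\times\cc^e$, so $X_e$ is Cohen--Macaulay by Theorem \ref{thm:tree}. Thus the product $V_H$ is Cohen--Macaulay as well.

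If there is no trek between $i$ and $j$, the empty set d-separates them, and so $\sigma_{ij}\in CI_H$. Since $I_{T_e}=CI_{T_e}$, it remains to check that the d-separations of $T_e$ hold in $H$. A path between vertices of $T_e$ that leaves $T_e$ contains a segment $u\leftarrow w_f\to u'$ with $f\neq e$ and $u\in e$. Then $u'\notin e$, so $u'$ is a collider outside $T_e$ with no descendants. Such a path is blocked by every subset of $T_e$.
\end{proof}

From now on, $\Gamma=(V,\mathcal E)$ is a simple undirected graph with $\nu$ vertices, $\mu\geq1$ edges and independence number $\alpha$. We take $\ell\geq1$ and
\[
H=H_{\mathcal E,\ell},\qquad P=V\cup\{w_e:e\in\mathcal E\}.
\]
Thus $N$ is the set of all $x_{e,i}$, and $p=\nu+\mu$ and $k=\ell\mu$. Each $X_e$ has dimension $2\ell+3$, and $\dim V_H=\nu+\mu(2\ell+3)$.

\begin{ex}\label{ex:star}
For an edge $e=\{u,v\}$, write $w=w_e$ and $x_i=x_{e,i}$. The variety $X_e$ is parametrized by
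\[
\begin{aligned}
\sigma_{x_ix_i}&=a_{x_i}, & \sigma_{ww}&=a_w,\\
\sigma_{x_iw}&=a_{x_i}\lambda_{x_iw}, & \sigma_{wu}&=a_w\lambda_{wu},\\
\sigma_{x_iu}&=a_{x_i}\lambda_{x_iw}\lambda_{wu}, & \sigma_{wv}&=a_w\lambda_{wv},\\
\sigma_{x_iv}&=a_{x_i}\lambda_{x_iw}\lambda_{wv},\qquad & \sigma_{uv}&=a_w\lambda_{wu}\lambda_{wv},
\end{aligned}
\]
with $\sigma_{x_ix_j}=0$ for $i\neq j$. The $\ell$ quantities $a_{x_i}\lambda_{x_iw}$ are visible, up to a common factor, in each of the three columns $w,u,v$. So two of these columns can vanish in small codimension, while the vanishing of all three has codimension at least $\ell$. The next lemma is the global form of this observation.
\end{ex}

\begin{lemma}\label{lem:kappa}
For $H$ and $P$ as above, the following hold.
\begin{enumerate}[i)]
\item There is some $d\geq\mu+\alpha$ with $\kappa_d\leq3\mu+\alpha$.
\item For every $d>\mu+\alpha$ we have $\kappa_d\geq\ell$.
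\end{enumerate}
\end{lemma}

\begin{proof}
\textbf{i)} Let $V_0\subseteq V$ be an independent set of size $\alpha$. Name the endpoints $u,v$ of each edge $e$ so that $v\notin V_0$. In Example \ref{ex:star}, set
\[
a_w=\lambda_{wu}=0,\qquad\lambda_{wv}=1/t,\qquad\lambda_{x_iw}=ts_i,
\]
and let $t\to0$. This shows that $X_e$ contains the $2\ell$-dimensional linear space on which the $\sigma_{x_ix_i}$ and $\sigma_{x_iv}$ are arbitrary and all other coordinates are zero. Take the product of these spaces with the subspace of $\cc^V$ on which the coordinates indexed by $V_0$ vanish. The result is a linear space of codimension $3\mu+\alpha$ in $V_H$. On it, the $\mu+\alpha$ columns indexed by the centers $w_e$ and by $V_0$ are zero. So it is covered by the finitely many sets $K_d$ with $d\geq\mu+\alpha$, and the claim follows.

\textbf{ii)} Let $\Psi\in K_d$. Choose $T\subseteq P$ with $|T|=d$ such that the coordinate projection $\ker\Psi_{U,P}\to\cc^T$ is bijective. We claim that $T$ contains the triple $\{w_e,u,v\}$ for some edge $e=\{u,v\}$. Suppose not, and let $\mu'$ be the number of edges of $\Gamma$ with both endpoints in $T$. Then $T$ contains at most $\mu-\mu'$ centers. Deleting one endpoint of each of those $\mu'$ edges from $T\cap V$ leaves an independent set, so $|T\cap V|\leq\alpha+\mu'$. Hence $d\leq\mu+\alpha$, a contradiction.

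For this edge $e$, the kernel projects onto the three coordinates $w_e,u,v$. Row $x_{e,i}$ of $\Psi_{U,P}$ is supported on these coordinates and annihilates the kernel, so it is zero. The only coordinates of $X_e$ that can still be nonzero are the $\ell$ entries $\sigma_{x_ix_i}$ and the four entries in the equation $\sigma_{ww}\sigma_{uv}=\sigma_{wu}\sigma_{wv}$, which holds on $X_e$. So the component of $\Psi$ in $X_e$ lies in a fixed subvariety of dimension at most $\ell+3$. Since $\dim X_e=2\ell+3$, the set $K_d$ is contained in a finite union of subvarieties of codimension at least $\ell$.
\end{proof}

We now choose the sizes of the two layers so that the sign of the margin compares $\alpha$ with a given integer.

\begin{prop}\label{prop:reduction}
Let $s\geq0$ and $r\geq1$ be integers. Put $\ell=rp+1$ and $m=k+\mu+s$, and let $G=H(P,m,r)$. Then $CI_G=D_G$, and the DAG obtained from $G$ by deleting the $r$ vertices of $Y$ has a toric vanishing ideal. Furthermore:
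\begin{enumerate}[i)]
\item If $\alpha\leq s$, then $CI_G=I_G$, and this ideal is Cohen--Macaulay.
\item If $\alpha>s+r+(3\mu+\nu)/r$, then $\dim CI_G>\dim I_G$.
\end{enumerate}
\end{prop}

\begin{proof}
The first assertions follow from Lemmas \ref{lem:minors} and \ref{lem:stars} and Proposition \ref{prop:sink}. By Lemma \ref{lem:stars} we may apply Theorem \ref{thm:criterion}, so it suffices to find the sign of $\gamma$. Only the values $d\leq p$ matter, and $p<k\leq m$.

\textbf{i)} Let $1\leq c\leq d\leq p$. If $d\leq\mu+s$, then
\[
c(m-d+c)\geq c(k+c)>k\min(c,r).
\]
If $d>\mu+s$, then $d>\mu+\alpha$, and Lemma \ref{lem:kappa} gives $\kappa_d\geq rp+1$. In that case
\[
\kappa_d+c(m-d+c)\geq rp+1+(k-p)\min(c,r)>k\min(c,r).
\]
So $\gamma>0$.

\textbf{ii)} Take $d$ as in part i) of Lemma \ref{lem:kappa}, and take $c=r$. This pair is allowed in Definition \ref{defn:gamma}, because $r<\alpha\leq d\leq p\leq m$. Since $m-d\leq k+s-\alpha$ and $\kappa_d\leq3\mu+\nu$, we obtain
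\[
\gamma\leq\kappa_d+r(m-d+r)-kr\leq3\mu+\nu-r(\alpha-s-r)<0.\qedhere
\]
\end{proof}

We can now prove the main result of the paper.

\begin{thm}\label{thm:hard}
It is NP-hard to distinguish the following two cases for a DAG $G$:
\begin{enumerate}[i)]
\item $CI_G=D_G=I_G$, and this ideal is Cohen--Macaulay;
\item $CI_G=D_G$ and $\dim CI_G>\dim I_G$.
\end{enumerate}
The reduction is a polynomial-time many-one reduction that sends no-instances to case i) and yes-instances to case ii). There is an absolute constant $r$ for which this remains true among DAGs that have a toric vanishing ideal after their last $r$ vertices are deleted.
\end{thm}

\begin{proof}
The DAG in Proposition \ref{prop:reduction} has $O(r(\nu+\mu)^2+s)$ vertices and can be constructed in time polynomial in this number.

We reduce from the NP-complete problem of deciding whether a graph $\Gamma_0$, with $\nu_0$ vertices and $\mu_0\geq1$ edges, has an independent set of size greater than a given $s_0\leq\nu_0$. Put $r=2(3\mu_0+\nu_0)+1$ and $s=2rs_0$, and let $\Gamma$ be the disjoint union of $2r$ copies of $\Gamma_0$. Then $(3\mu+\nu)/r=r-1$. If the answer is no, then $\alpha\leq s$. If the answer is yes, then $\alpha\geq s+2r>s+r+(3\mu+\nu)/r$. Proposition \ref{prop:reduction} gives the first assertion.

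To keep $r$ constant we use a standard consequence of the PCP theorem \cite{ALMSS,PY}. There are constants $\delta$ and $\eta>0$ such that, given $s$ and a graph $\Gamma$ of maximum degree at most $\delta$, it is NP-hard to distinguish $\alpha\geq s+\eta\nu$ (yes-instances) from $\alpha\leq s$ (no-instances). Fix an integer $r\geq(3\delta+2)/\eta$. Since $\mu\leq\delta\nu/2$, we have $(3\mu+\nu)/r\leq\eta\nu/2$. After replacing $\Gamma$ by a bounded number of disjoint copies and scaling $s$ accordingly, we may assume that $r<\eta\nu/2$. Then $\alpha\geq s+\eta\nu$ implies the hypothesis of part ii) of Proposition \ref{prop:reduction}, and the proof is complete.
\end{proof}

\begin{cor}\label{cor:hard}
Each of the following properties of a DAG $G$ is coNP-hard to decide.
\begin{enumerate}[i)]
\item The ideals $CI_G$ and $I_G$ are equal, that is, $CI_G$ is prime.
\item The ideals $CI_G$ and $I_G$ have the same variety.
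\item The ideals $CI_G$ and $I_G$ have the same dimension.
\item The ideal $CI_G$ is Cohen--Macaulay.
\item The ideal $I_G$ is generated by minors of $\Sigma$.
\item The variety $V_G$ is cut out set-theoretically by minors of $\Sigma$.
\end{enumerate}
Unless $\mathrm{NP}=\mathrm{coNP}$, none of these properties has certificates of polynomial size that can be verified in polynomial time.
\end{cor}

\begin{proof}
All six properties hold in case i) of Theorem \ref{thm:hard} and fail in case ii). For iv), recall that $I_G$ is a minimal prime of $CI_G$, so in case ii) the ideal $CI_G$ is not equidimensional. Finally, a coNP-hard problem can lie in NP only if $\mathrm{NP}=\mathrm{coNP}$.
\end{proof}

\begin{rmk}
Suppose that the DAGs with $CI_G=I_G$ were exactly those that can be built from complete DAGs in polynomially many steps, through DAGs of polynomial size, by operations whose hypotheses can be checked in polynomial time. The sequence of steps would then be a certificate. So, unless $\mathrm{NP}=\mathrm{coNP}$, no enlargement of the list of operations in \cite{MS} describes this class.
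\end{rmk}

\section{The proportion of DAGs with $CI_G=I_G$}\label{sec:random}

Theorem \ref{thm:induced} shows that no local pattern forces $CI_G\neq I_G$. We now show that the two ideals nevertheless differ for almost every DAG. The reason is that, in a typical DAG, every vanishing minor involves a vertex from a small fixed set.

Call a DAG on $[n]=\{1,\ldots,n\}$ \textit{ordered} if $i<j$ for each edge $i\to j$. Put $t=\lfloor n/20\rfloor$ and $h=\lceil t/8\rceil$. A pair of distinct vertices outside $[t]$ is \textit{poor} if the two vertices have fewer than $h$ common parents in $[t]$.

\begin{defn}
An ordered DAG on $[n]$ is \textit{typical} if
\begin{enumerate}[i)]
\item it does not have $t$ pairwise disjoint poor pairs,
\item any two disjoint sets of $h$ vertices are joined by an edge in some direction, and
\item $n+|E(G)|\leq n^2/3$.
\end{enumerate}
\end{defn}

\begin{lemma}\label{lem:typical}
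A uniformly random ordered DAG on $[n]$ is typical with probability $1-2^{-\Omega(n^2)}$.
\end{lemma}

\begin{proof}
The possible edges are present independently with probability $1/2$. The number of common parents in $[t]$ of a pair outside $[t]$ is binomial with parameters $t$ and $1/4$. By Hoeffding's inequality, the pair is poor with probability at most $e^{-t/32}$. These events are independent for disjoint pairs, so i) fails with probability at most $n^{2t}e^{-t^2/32}$. Condition ii) fails with probability at most $3^n2^{-h^2}$. The expected number of edges is less than $n^2/4$, so iii) fails with probability $e^{-\Omega(n^2)}$, again by Hoeffding's inequality.
\end{proof}

\begin{lemma}\label{lem:avoid}
If $G$ is typical, there is a set $T$ of at most $3n/20$ vertices such that every minor in $I_G$ has a row or a column in $T$.
\end{lemma}

\begin{proof}
Let $T$ be the union of $[t]$ and a maximal family of disjoint poor pairs. Then $|T|\leq3t$, and no pair outside $T$ is poor. Suppose that $\det\Sigma_{A,B}\in I_G$, where $A$ and $B$ miss $T$. Take $(C_A,C_B)$ as in Theorem \ref{thm:tsep} and put $C=C_A\cup C_B$, so that $|C|<|A|=|B|$.

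The sets $A_0=A\setminus C$ and $B_0=B\setminus C$ are nonempty. Every trek from $A$ to $B$ meets $C$. Hence $A_0$ and $B_0$ are disjoint, no edge joins them, and all common parents of a vertex $a\in A_0$ and a vertex $b\in B_0$ lie in $C$. The pair $\{a,b\}$ is not poor, so $|C\cap[t]|\geq h$. As $A$ misses $[t]$, we get
\[
|A_0|\geq|A|-(|C|-h)>h.
\]
In the same way $|B_0|>h$. This contradicts condition ii).
\end{proof}

\begin{thm}\label{thm:rare}
There is an $\varepsilon>0$ such that, for all large $n$, all but a fraction $2^{-\varepsilon n^2}$ of the DAGs on $n$ vertices have the following properties:
\begin{enumerate}[i)]
\item $\dim CI_G\geq\dim D_G>\dim I_G$;
\item some real positive semidefinite matrix satisfies all the minors in $I_G$ and is not a limit of covariance matrices in the model.
\end{enumerate}
The DAGs may be counted as ordered DAGs, as labeled DAGs, or up to isomorphism. In particular, the proportion of DAGs with $CI_G=I_G$ tends to zero.
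\end{thm}

\begin{proof}
Let $G$ be typical, and take $T$ as in Lemma \ref{lem:avoid}. The ideal $D_G$ vanishes on the linear space of symmetric matrices whose rows and columns in $T$ are zero. This space has dimension at least
\[
\frac12\left(\frac{17n}{20}\right)^2>\frac{n^2}{3}\geq\dim I_G,
\]
which proves i). The real positive semidefinite matrices are Zariski dense in this space. So one of them lies outside $V_G$, which proves ii).

Lemma \ref{lem:typical} now gives the theorem for ordered DAGs. Both properties are invariant under isomorphism. Every isomorphism class contains at least one ordered DAG and at most $n!$ labeled DAGs. Passing to either of the other counts therefore increases the exceptional fraction by a factor of at most $n!=2^{o(n^2)}$.
\end{proof}

\section{Conjectures}\label{sec:conj}

We end with three directions that our results leave open.

The first concerns the number of DAGs with $CI_G=I_G$. Take a projective plane of order $\pi$, choose an arbitrary subset of each line, and apply Lemma \ref{lem:stars} with $\ell=0$. This gives $2^{(\pi+1)(\pi^2+\pi+1)}$ ordered DAGs on $2(\pi^2+\pi+1)$ vertices, all with $CI_G=I_G$. So the number of such DAGs on $n$ vertices is at least $2^{\Omega(n^{3/2})}$, while Theorem \ref{thm:rare} bounds it by $2^{(1/2-\varepsilon)n^2}$. We expect that the upper bound is far from the truth.

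\begin{conj}
The number of DAGs on $n$ vertices whose vanishing ideal is generated by minors is $2^{o(n^2)}$.
\end{conj}

The second concerns the exact complexity of the problem. Corollary \ref{cor:hard} excludes short certificates for $CI_G=I_G$, unless $\mathrm{NP}=\mathrm{coNP}$. It does not exclude short certificates for $CI_G\neq I_G$, although by Theorem \ref{thm:induced} these cannot be forbidden induced subgraphs. We do not know whether the problem lies in coNP. Our reduction uses vertices with many parents and many unshielded colliders, so it also leaves open the case of bounded in-degree and the case of perfect DAGs.

The third concerns the positive semidefinite cone. The spurious solutions in Theorem \ref{thm:rare} include singular covariance matrices, but the proof of Theorem \ref{thm:hard} is a dimension count over $\cc$ and does not produce such matrices. It would be interesting to know the complexity of deciding whether every positive semidefinite point of $V(CI_G)$ is a limit of covariance matrices in the model.

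\begin{thebibliography}{99}

\bibitem{ALMSS}
S. Arora, C. Lund, R. Motwani, M. Sudan, M. Szegedy.
Proof verification and the hardness of approximation problems.
\emph{Journal of the ACM} {\bf 45}, 501--555, 1998.

\bibitem{BKMS}
T. Boege, K. Kubjas, P. Misra, L. Solus.
Colored Gaussian directed acyclic graphical models.
arXiv:2404.04024.

\bibitem{CW}
A. Conca, V. Welker.
Lov\'asz--Saks--Schrijver ideals and coordinate sections of determinantal varieties.
arXiv:1801.07916.

\bibitem{Eisenbud}
D. Eisenbud.
\emph{Commutative Algebra with a View Toward Algebraic Geometry}.
Graduate Texts in Mathematics {\bf 150}, Springer, 1995.

\bibitem{FRS}
A. Fink, J. Rajchgot, S. Sullivant.
Matrix Schubert varieties and Gaussian conditional independence models.
arXiv:1510.04124.

\bibitem{GOS}
A. Garg, R. Oliveira, N. Saxena.
Primes via zeros: interactive proofs for testing primality of natural classes of ideals.
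arXiv:2503.20071.

\bibitem{HE}
M. Hochster, J. A. Eagon.
Cohen--Macaulay rings, invariant theory, and the generic perfection of determinantal loci.
\emph{American Journal of Mathematics} {\bf 93}, 1020--1058, 1971.

\bibitem{Huneke}
C. Huneke.
On the symmetric algebra of a module.
\emph{Journal of Algebra} {\bf 69}, 113--119, 1981.

\bibitem{Lauritzen}
S. Lauritzen.
\emph{Graphical Models}.
Clarendon Press, Oxford, 1996.

\bibitem{MS}
P. Misra, S. Sullivant.
Directed Gaussian graphical models with toric vanishing ideals.
arXiv:2105.13357.

\bibitem{PY}
C. H. Papadimitriou, M. Yannakakis.
Optimization, approximation, and complexity classes.
\emph{Journal of Computer and System Sciences} {\bf 43}, 425--440, 1991.

\bibitem{RP}
H. Roozbehani, Y. Polyanskiy.
Algebraic methods of classifying directed graphical models.
arXiv:1401.5551.

\bibitem{Causation}
P. Spirtes, C. Glymour, R. Scheines.
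\emph{Causation, Prediction, and Search}.
MIT Press, Cambridge, MA, 2000.

\bibitem{Sullivant}
S. Sullivant.
Algebraic geometry of Gaussian Bayesian networks.
\emph{Advances in Applied Mathematics} {\bf 40}, 482--513, 2008.

\bibitem{STD}
S. Sullivant, K. Talaska, J. Draisma.
Trek separation for Gaussian graphical models.
\emph{The Annals of Statistics} {\bf 38}, 1665--1685, 2010.

\end{thebibliography}
\end{document}
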